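\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\Hess{\operatorname{Hess}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Complex product manifolds and sharp bounds of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of two or more Riemann surfaces has a complete
K\"ahler metric with holomorphic bisectional curvature at most $-1$ if and
only if every factor has a Green function. This decides Mok's problem for all
products of complex dimension two. We also answer a question of Tam and Yu on
decaying curvature. For complete K\"ahler metrics on products, with Ricci
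curvature bounded below and sectional curvature at most $-B(1+r^2)^{-\delta}$,
the critical exponent is $\delta=1$. If the sectional curvature is only
nonpositive and the decaying bound is imposed on the bisectional curvature,
then the critical exponent is $\delta=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{TamYu}, Tam and Yu obtained the following obstruction. Here and below
$r$ is the distance from a fixed point $o$, and all manifolds are connected.

\begin{thm}[Tam--Yu]\label{th-TY}
Let $X$ and $Y$ be complex manifolds of positive dimensions, and let $A,B>0$.
No complete K\"ahler metric on $X\times Y$ satisfies either of the following:
\begin{enumerate}
\item[(i)] the holomorphic bisectional curvature is $\le -B$ and the Ricci
curvature is $\ge -A(1+r)^2$;
\item[(ii)] the sectional curvature is $\le0$, the holomorphic bisectional
curvature is $\le -B(1+r^2)^{-\delta}$ and the Ricci curvature is
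$\ge -A(1+r^2)^\gamma$, where $\gamma\ge0$, $\delta>0$ and $\gamma+2\delta<1$.
\end{enumerate}
\end{thm}

For the earlier results, in which the curvature lies between two negative
constants, see \cite{Yang,Zheng,Seshadri,SeshadriZheng}. Two questions are left
in \cite{TamYu}: what happens without a lower bound of the curvature, and how
fast the upper bound may decay.

For the bidisc, the first question is a problem of Mok. It was recently solved
by Broder and Gaussier \cite{BG}. They showed that a product has a complete
K\"ahler metric with bisectional curvature $\le-1$ whenever each factor has a
complete bounded holomorphic immersion into some $\C^N$. The disc $\D$ has such
an immersion by Jones \cite{Jones}. Thus some products carry these metrics and
some do not, and the problem is to tell them apart. Our first result does this
for all products of Riemann surfaces, and hence for all products of complex
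dimension two.

\begin{thm}\label{th-1}
Let $M=X_1\times\dots\times X_n$, where $n\ge2$ and the $X_j$ are Riemann
surfaces. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ has a complete K\"ahler metric with holomorphic bisectional
curvature $\le-1$;
\item[(ii)] $M$ has a Hermitian metric, not necessarily complete, with
holomorphic bisectional curvature $\le-1$;
\item[(iii)] every $X_j$ has a Green function.
\end{enumerate}
\end{thm}

Nothing is assumed about the topology or the ideal boundary of the factors.
They may have punctures or infinite genus, and all their bounded holomorphic
functions may be constant.

As for the second question, Theorem \ref{th-TY}(ii) excludes metrics with Ricci
curvature bounded below and sectional curvature $\le-B(1+r^2)^{-\delta}$ when
$\delta<\frac12$. Tam and Yu asked whether $\frac12$ is the best power, and
placed the best power in $[\frac12,1]$. We show that it is $1$.

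\begin{thm}\label{th-2}
Let $X$ and $Y$ be complex manifolds of positive dimensions. Let $A>0$,
$\gamma\ge0$, and let $k$ be a positive, continuous, nonincreasing function on
$[0,\infty)$ with
$$
\liminf_{t\to\infty}t^2k(t)>(1+\gamma)(2+\gamma).
$$
Then no complete K\"ahler metric on $X\times Y$ has sectional curvature
$\le-k(r)$ and Ricci curvature $\ge-A(1+r^2)^\gamma$.
\end{thm}

This applies to $k(t)=B(1+t^2)^{-\delta}$ for every $B>0$, $\delta<1$ and
$\gamma\ge0$. It also applies when $\delta=1$ and $B$ is large. The next result
shows that the exponent $1$ cannot be increased. It also shows that, under the
weaker hypothesis of Theorem \ref{th-TY}(ii) with $\gamma=0$, the exponent
$\frac12$ is sharp.

\begin{thm}\label{th-3}
\textup{(i)} For every $\delta>\frac12$, the bidisc has a complete K\"ahler
metric with bounded nonpositive sectional curvature whose holomorphic
bisectional curvature is $\le-B(1+r^2)^{-\delta}$ for some $B>0$.

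\textup{(ii)} For every $\delta>1$, $\C^n$ has a complete K\"ahler metric whose
sectional curvature is bounded and $\le-B(1+r^2)^{-\delta}$ for some $B>0$.
\end{thm}

The metric in (ii) is the example of Seshadri \cite{Seshadri}. We only estimate
its sectional curvature.

The idea behind Theorem \ref{th-1} is that the bounded immersion in \cite{BG}
serves to provide a complete, nonpositively curved metric with a bounded
potential. It is enough for the potential to be bounded above. We construct
such a potential on any Riemann surface with a Green function $G$. A function
of $G$ gives infinite length to the paths along which $G$ comes arbitrarily
close to $0$. A harmonic function of Evans type takes care of the remaining
divergent paths. For Theorem \ref{th-2} we start from the idea of Seshadri
\cite{Seshadri} that a Schwarz lemma turns a complex product into a metric
product. When the curvature decays this is false for the K\"ahler metric
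itself, so we apply it to an auxiliary Finsler metric. We do not settle the
question in \cite{Seshadri} whether a product can have sectional curvature
$\le-1$ with no lower bound at all.

Theorems \ref{th-1}, \ref{th-2} and \ref{th-3} are proved in sections 2, 3 and
4 respectively.

\section{Proof of Theorem \ref{th-1}}

We use the convention
$$
R_{i\bar jk\bar l}=-\p_k\p_{\bar l}g_{i\bar j}
+g^{\bar qp}\,\p_kg_{i\bar q}\,\p_{\bar l}g_{p\bar j}.
$$
The bisectional curvature is $R(v,\bar v,w,\bar w)/(|v|^2|w|^2)$. For a
Hermitian metric this is the curvature of the Chern connection.

We need four lemmas. The first two hold in all dimensions. The first uses the
observation, going back to Yang \cite{Yang} and also used in
\cite{SeshadriZheng,TamYu}, that a tangent vector to one factor is a
holomorphic section along the other.

\begin{lem}\label{lem-necessary}
Let $X$ and $Y$ have positive dimensions. If $X\times Y$ has a Hermitian metric
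with bisectional curvature $\le-1$, then $X$ has a negative smooth strictly
plurisubharmonic function.
\end{lem}

\begin{proof}
If $v$ is a nowhere zero holomorphic section of the tangent bundle along a
complex submanifold, and $\xi$ is tangent to the submanifold, then
\begin{equation}\label{eqn-section}
\p\bar\p\log|v|^2(\xi,\bar\xi)\ge-\frac{R(v,\bar v,\xi,\bar\xi)}{|v|^2}
\ge|\xi|^2 .
\end{equation}
Take a holomorphic embedding $\phi:\D\to Y$ and put
$\lambda(x,\zeta)=|\phi'(\zeta)|^2$, the length being measured at
$(x,\phi(\zeta))$. By \eqref{eqn-section}, $\log\lambda(\cdot,0)$ is strictly
plurisubharmonic on $X$. Also by \eqref{eqn-section},
$\p_\zeta\p_{\bar\zeta}\log\lambda\ge\lambda$ for each fixed $x$. The Ahlfors
lemma gives $\lambda(x,0)\le2$. Hence $\log\lambda(\cdot,0)-1$ has the required
properties.
\end{proof}

The second lemma is a consequence of the curvature computation of Cheng and Yau
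\cite{ChengYau}. We include a short proof.

\begin{lem}\label{lem-log}
Let $u<0$ be a smooth function on a complex manifold $M$. Suppose that
$\omega_0=\ddb u$ is a complete K\"ahler metric with nonpositive bisectional
curvature. Then $\omega=-\ddb\log(-u)$ is a complete K\"ahler metric with
bisectional curvature $\le-1$.
\end{lem}

\begin{proof}
We have
$$
\omega=\frac{\omega_0}{-u}+\frac{\sqrt{-1}\,\p u\wedge\bar\p u}{u^2}.
$$
Along a path of finite $\omega$-length, the second term shows that $\log(-u)$
is bounded. The first term then shows that the path has finite
$\omega_0$-length. So $\omega$ is complete.

Consider the K\"ahler potential $\Psi=-\log(-u(x)-t-\bar t)$ near
$M\times\{0\}$ in $M\times\C$. Fix $x_0\in M$ and let $a=-u(x_0)$. There are
holomorphic coordinates $z$ centered at $x_0$ and a holomorphic polynomial $P$
with $P(0)=0$ such that
$$
u=-a+P+\bar P+|z|^2-\tfrac14R^0_{i\bar jk\bar l}z^i\bar z^jz^k\bar z^l+O(|z|^5),
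$$
where $R^0$ is the curvature tensor of $\omega_0$ at $x_0$. In the coordinates
$z$ and $s=t+P(z)$,
$$
\Psi=-\log(a-s-\bar s-|z|^2)
-\frac1{4a}R^0_{i\bar jk\bar l}z^i\bar z^jz^k\bar z^l+O\big((|z|+|s|)^5\big).
$$
The first term is the potential of the complex hyperbolic metric on the Siegel
domain. Its curvature tensor is
$-(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$. The second term does not
change the $3$-jet of the potential at $(x_0,0)$, and it adds the pullback of
$R^0/a$ to the curvature tensor there. Hence $\ddb\Psi$ has bisectional
curvature $\le-1$ at $(x_0,0)$. Since $\omega$ is the induced metric on
$M\times\{0\}$, and bisectional curvature does not increase on passing to a
complex submanifold, the lemma follows.
\end{proof}

Now let $X$ be a Riemann surface with Green function $G(x,y)$, normalized to
have the singularity $-\log|z|$. Fix $o\in X$ and write $G_o=G(o,\cdot)$. In
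general $G_o$ does not tend to $0$ at infinity. The following lemma deals with
the part of the ideal boundary where this fails. It is a known theorem of Evans
type; see Nakai \cite{Nakai}. We give a direct proof, using the standard facts
on balayage and Green energy, for which see \cite{CC}.

\begin{lem}\label{lem-Evans}
There is a harmonic function $H\ge0$ on $X$ such that, for every $a>0$,
$H(x)\to\infty$ as $x$ leaves every compact set while staying in
$\{G_o\ge a\}$.
\end{lem}

\begin{proof}
Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be an exhaustion of $X$ by smooth
domains containing $o$, and let $C=\sup_{X\setminus\Omega_1}G_o<\infty$. Let
$\mathcal H$ be the set of harmonic functions $h\ge0$ on $X$ with $h(o)\le1$.
It is convex, and it is compact for locally uniform convergence. Fix $a,N>0$
and put $F_k=\{G_o\ge a\}\setminus\Omega_k$. We claim that there are $k$ and
$h\in\mathcal H$ with $h\ge N$ on $F_k$.

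Suppose not. For each $k$, by compactness of $\mathcal H$, there are finitely
many points $x_1,\dots,x_l\in F_k$ such that every $h\in\mathcal H$ is less
than $N$ at one of them. The compact convex set
$\{(h(x_1),\dots,h(x_l)):h\in\mathcal H\}$ does not meet $[N,\infty)^l$.
Separating these two sets by a hyperplane, we obtain a finitely supported
probability measure $\mu_k$ on $F_k$ such that
\begin{equation}\label{eqn-mu}
\int h\,d\mu_k\le N\qquad\text{for all }h\in\mathcal H .
\end{equation}
For a measure $\mu$ write $G\mu=\int G(\cdot,y)\,d\mu(y)$, and let
$I(\mu,\nu)=\int G\mu\,d\nu$ be the mutual energy. The function $G\mu_k$ is
positive and harmonic in $\Omega_k$, and $a\le G\mu_k(o)\le C$. Passing to a
subsequence, $G\mu_k$ converges locally uniformly to a positive harmonic
function $h$ with $a\le h(o)\le C$.

Fix $j$. The balayage of $h$ onto $\overline\Omega_j$ is the potential of a
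measure $\nu_j$ on $\p\Omega_j$. We have $G\nu_j\le h$ on $X$, with equality on
$\overline\Omega_j$. By the symmetry of $G$ and \eqref{eqn-mu},
$$
\int G\mu_k\,d\nu_j=\int G\nu_j\,d\mu_k\le\int h\,d\mu_k\le CN .
$$
Letting $k\to\infty$ gives $I(\nu_j,\nu_j)=\int h\,d\nu_j\le CN$.

Let $\sigma_j$ be the harmonic measure of $\Omega_j$ at $o$. Then
$I(\nu_j,\sigma_j)=\int h\,d\sigma_j=h(o)\ge a$. Moreover $G\sigma_j\le G_o$,
because $G(\cdot,y)$ is superharmonic. Since the greatest harmonic minorant of
$G_o$ is $0$,
$$
I(\sigma_j,\sigma_j)\le\int G_o\,d\sigma_j\longrightarrow0 .
$$
The Cauchy--Schwarz inequality for the energy gives
$a^2\le CN\,I(\sigma_j,\sigma_j)$, which is impossible for large $j$. This
proves the claim.

For each $m\ge1$, choose $h_m\in\mathcal H$ with $h_m\ge4^m$ on
$\{G_o\ge1/m\}$ outside a compact set. Then $H=\sum_m2^{-m}h_m$ has the
required property.
\end{proof}

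\begin{lem}\label{lem-surface}
Every Riemann surface $X$ with a Green function has a smooth function $u<0$
such that $\ddb u$ is a complete metric of nonpositive curvature.
\end{lem}

\begin{proof}
Let $y\in X$. On any coordinate disc we can write $e^{-G(\cdot,y)}=|\phi_y|$,
where $\phi_y$ is holomorphic, $|\phi_y|<1$, and $\phi_y$ is unique up to a
constant factor of modulus one. Thus $V_y=\{d\phi_y\ne0\}$ is a well defined
open set. It contains $y$, since $\phi_y$ has a simple zero there. Choose
$y_1,y_2,\dots$ so that the sets $V_{y_j}$ cover $X$. With $H$ as in Lemma
\ref{lem-Evans}, define
\begin{equation}\label{eqn-u}
u=\sum_{k=1}^\infty\frac{|\phi_o|^{2k}}{k\log^2(k+1)}
+\sum_{j=1}^\infty2^{-j}|\phi_{y_j}|^2-\log(1+H)-C .
\end{equation}
Both series are bounded on $X$, so $u<0$ if the constant $C$ is large. By the
Cauchy estimates they converge locally with all derivatives. In a local
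coordinate $z$,
\begin{equation}\label{eqn-density}
u_{z\bar z}=\lambda(|\phi_o|)^2|\phi_o'|^2+\sum_j2^{-j}|\phi_{y_j}'|^2
+\frac{|H_z|^2}{(1+H)^2},
\end{equation}
where
$$
\lambda(s)^2=\sum_{k=1}^\infty\frac{k\,s^{2k-2}}{\log^2(k+1)} .
$$
The middle term of \eqref{eqn-density} is positive everywhere, so $\ddb u$ is a
smooth metric. The first two terms are sums of squared moduli of holomorphic
functions. The logarithm of the last term is subharmonic, unless that term
vanishes identically, because $H_z$ is holomorphic and $-\log(1+H)$ is
subharmonic. Sums of logarithmically subharmonic functions are logarithmically
subharmonic. Hence $\log u_{z\bar z}$ is subharmonic, and the curvature is
nonpositive.

It remains to show that every divergent path $\Gamma$ has infinite length for
$u_{z\bar z}|dz|^2$. Let $\frac12\le s<1$ and let $N$ be the integer part of
$1/(1-s)$. Then $s^{2k-2}\ge(1-1/N)^{2N}\ge\frac1{16}$ for $k\le N$, so
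$\lambda(s)^2\ge N^2/(32\log^2(N+1))$. Consequently
\begin{equation}\label{eqn-lambda}
\int_0^1\lambda(s)\,ds=\infty .
\end{equation}
Suppose first that $\inf_\Gamma G_o=0$. Then $s=|\phi_o|$ takes values
arbitrarily close to $1$ on $\Gamma$. The length of $\Gamma$ is at least
$\int_\Gamma\lambda(s)|ds|$, which is infinite by \eqref{eqn-lambda}. Otherwise
$G_o\ge a$ on $\Gamma$ for some $a>0$, and $H\to\infty$ along $\Gamma$. The
length is then at least $\frac12\int_\Gamma|d\log(1+H)|$, which is again
infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
Clearly (i) implies (ii). If (ii) holds, then by Lemma \ref{lem-necessary} each
$X_j$ has a nonconstant negative subharmonic function. This is equivalent to
the existence of a Green function.

Suppose (iii) holds. Let $u_j$ be the function on $X_j$ given by Lemma
\ref{lem-surface}, and put $u(x_1,\dots,x_n)=\sum_ju_j(x_j)$. Then $u<0$, and
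$\ddb u$ is a product of complete metrics of nonpositive curvature. By Lemma
\ref{lem-log},
$$
-\ddb\log\big(-u_1-\dots-u_n\big)
$$
is a complete K\"ahler metric on $M$ with bisectional curvature $\le-1$.
\end{proof}

\begin{rem}
The surface $\D\times(\C\setminus\{0,1\})$ is Stein and complete hyperbolic in
the sense of Kobayashi, but it has no metric as in Theorem \ref{th-1}. The
Hartogs triangle, which is biholomorphic to $\D\times(\D\setminus\{0\})$, has
one. It has no complete bounded holomorphic immersion, because bounded
holomorphic functions extend across the puncture. There are also Riemann
surfaces with a Green function on which all positive harmonic functions are
constant; see \cite{SarioNakai}. A product of such surfaces has a metric as in
Theorem \ref{th-1}(i) and no nonconstant bounded holomorphic function.
\end{rem}

\begin{rem}
Let $Y$ be a manifold of any positive dimension that satisfies the hypothesis
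of Lemma \ref{lem-log}. This includes every manifold with a complete bounded
immersion $f$, with $u=|f|^2-C$. The same proof shows that, for a Riemann
surface $X$, the product $X\times Y$ has a complete K\"ahler metric with
bisectional curvature $\le-1$ if and only if $X$ has a Green function.
\end{rem}

\section{Proof of Theorem \ref{th-2}}

We first prove a Schwarz lemma which allows the curvature of the target to
decay quadratically. It combines a plurisubharmonic function of Greene and Wu
\cite{GreeneWu} on the target with a maximum principle on the source, as in the
three circle theorem of Liu \cite{Liu}. We use the Hessian comparison theorem
in the form given in \cite{GreeneWu}. Recall that on a K\"ahler manifold the
Levi form of a function $U$ in the direction $e$ is a positive multiple of
$\Hess U(e,e)+\Hess U(Je,Je)$.

\begin{lem}\label{lem-Schwarz}
Let $M$ be a complete simply connected K\"ahler manifold whose sectional
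curvature $K$ satisfies
$$
-A(1+r^2)^\gamma\le K\le-B(1+r)^{-2},
$$
where $A,B>0$ and $\gamma\ge0$. Then there is a constant $C=C(A,B,\gamma)$ such
that, for every holomorphic map $f:M\to M$, every $x\in M$ and every
$v\in T_xM$,
\begin{equation}\label{eqn-Schwarz}
|df(v)|\le C\big(1+r(f(x))\big)\big(1+r(x)\big)^\gamma|v| .
\end{equation}
\end{lem}

\begin{proof}
Let $y=f(x)$, $L=1+r(y)$ and $t=d(y,\cdot)$. Then $K\le-B(L+t)^{-2}$. Let $a>1$
satisfy $a(a-1)=B$, and put
$$
S_1(s)=\frac{(1+s)^a-(1+s)^{1-a}}{2a-1},\qquad S(t)=L\,S_1(t/L).
$$
Then $S''=B(L+t)^{-2}S$, $S(0)=0$ and $S'(0)=1$. Since $a>1$, the function
$$
\Theta(s)=-\int_s^\infty\frac{d\tau}{S_1(\tau)}
$$
is finite and negative for $s>0$. Also $\Theta(s)=\log s+c_0+o(1)$ as $s\to0$,
where $c_0$ depends only on $B$. Let $U=\Theta(t/L)$. By Hessian comparison,
$\Hess t\ge(S'/S)(g-dt\otimes dt)$. Hence, away from $y$,
$$
\Hess U=\frac{\Hess t}{S}-\frac{S'}{S^2}\,dt\otimes dt
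\ge\frac{S'}{S^2}\,(g-2\,dt\otimes dt).
$$
The right side has nonnegative trace on every real $2$-plane. So $U$ is
plurisubharmonic away from $y$, and $U\to-\infty$ at $y$.

Choose $\Lambda$ with $1\le\Lambda\le C(1+r(x))^\gamma$ such that
$K\ge-\Lambda^2$ on the unit ball about $x$. Let $s=d(x,\cdot)$. On the ball
$\Omega=\{s<1/\Lambda\}$ put
$$
W=\log\tanh\frac{\Lambda s}2-\log\tanh\frac12\le0 .
$$
For a function $V$, write
$\mathcal LV=\Hess V(\nabla s,\nabla s)+\Hess V(J\nabla s,J\nabla s)$. Since
$\Hess s(J\nabla s,J\nabla s)\le\Lambda\coth\Lambda s$, we have
$$
\mathcal LW\le W''+\Lambda\coth(\Lambda s)\,W'=0
\qquad\text{on }\Omega\setminus\{x\}.
$$
For $0<\epsilon<\frac12$, let $W_\epsilon=(1-\epsilon)W+\epsilon(1-e^W)$. Then
$$
\mathcal LW_\epsilon=(1-\epsilon-\epsilon e^W)\,\mathcal LW
-\epsilon e^W(W')^2<0 .
$$
The upper semicontinuous function $U\circ f-W_\epsilon$ is negative on
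$\p\Omega$. It tends to $-\infty$ at $x$, because
$U\circ f\le\log s+O(1)$ and $W_\epsilon=(1-\epsilon)\log s+O(1)$ there. If it
were positive somewhere, it would have a positive maximum at an interior point
where it is smooth. At that point $\mathcal L(U\circ f)\ge0$, so
$\mathcal L(U\circ f-W_\epsilon)>0$, which is impossible. Letting
$\epsilon\to0$, we obtain $U\circ f\le W$ on $\Omega$.

We may assume $df(v)\ne0$. Evaluating the last inequality at $\exp_x(\tau v)$
and letting $\tau\to0^+$, we get
$$
\log\frac{|df(v)|}{L}+c_0\le\log\frac{\Lambda|v|}2-\log\tanh\frac12 .
$$
This gives \eqref{eqn-Schwarz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
Suppose that such a metric exists on $M=X\times Y$. The universal cover is
again a product, and passing to it does not decrease $r$. Since $k$ is
nonincreasing and $\gamma\ge0$, the curvature bounds are preserved. So we may
assume that $M$ is a Cartan--Hadamard manifold. Then $X$ and $Y$ are
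contractible, hence noncompact. Since $K\le0$, the lower bound of the Ricci
curvature is also a lower bound of $K$. Moreover $k(t)\ge B(1+t)^{-2}$ for some
$B>0$. Thus Lemma \ref{lem-Schwarz} applies.

For $v\in T_xM$ define
$$
F(v)=\sup_f\frac{|df(v)|}{1+r(f(x))},
$$
where $f$ ranges over all holomorphic maps from $M$ to itself. The function $F$
is lower semicontinuous on $TM$, and $F(cv)=|c|F(v)$ for real $c$. Taking $f$
to be the identity, and using Lemma \ref{lem-Schwarz}, we have
\begin{equation}\label{eqn-F}
\frac{|v|}{1+r}\le F(v)\le C(1+r)^\gamma|v| .
\end{equation}
By definition, no holomorphic map from $M$ to itself increases $F$. Let $d_F$
be the infimum of the $F$-lengths of piecewise smooth curves joining two
points, and let $\rho=d_F(o,\cdot)$. By \eqref{eqn-F}, $\rho$ is continuous and
\begin{equation}\label{eqn-rho}
\log(1+r)\le\rho\le C(1+r)^{1+\gamma}.
\end{equation}

Write $o=(p,q)$, $|x|=\rho(x,q)$ and $|y|=\rho(p,y)$. The maps
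$(x,y)\mapsto(x,y_0)$ and $(x,y)\mapsto(x_0,y)$ are holomorphic, so they do not
increase $F$-length. Projecting a nearly shortest curve from $o$ to $(x,q)$, we
see that for every $y$ the points $(p,y)$ and $(x,y)$ are joined inside
$X\times\{y\}$ by a curve of $F$-length at most $|x|+1$. The same holds with
the factors interchanged. These maps also give
\begin{equation}\label{eqn-product}
\max(|x|,|y|)\le\rho(x,y)\le|x|+|y| .
\end{equation}

Let $T$ be large. By \eqref{eqn-rho} and the noncompactness of $X$ and $Y$,
there are $x_*\in X$ and $y_*\in Y$ with $|x_*|=|y_*|=T$. We claim that every
point $(x,y)$ with $\rho(x,y)=T$ is joined to $(x_*,y_*)$ inside
$\{\rho\ge T/2\}$ by a curve of $F$-length at most $4T+4$. By
\eqref{eqn-product}, $|x|,|y|\le T$, and by symmetry we may assume
$|x|\ge T/2$. First go from $(x,y)$ through $(x,q)$ to $(x,y_*)$ inside
$\{x\}\times Y$. Then go through $(p,y_*)$ to $(x_*,y_*)$ inside
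$X\times\{y_*\}$. Each of the four pieces can be chosen with $F$-length at most
$T+1$, and $\rho\ge T/2$ on all of them by \eqref{eqn-product}. This proves the
claim.

Now take a geodesic line through $o$, and on it two points with $\rho=T$ on
opposite sides of $o$. By the claim they are joined inside $\{\rho\ge T/2\}$ by
a curve $\Gamma$ of $F$-length at most $8T+8$. By \eqref{eqn-rho},
\begin{equation}\label{eqn-far}
1+r\ge cT^{1/(1+\gamma)}\qquad\text{on }\Gamma ,
\end{equation}
where $c>0$ does not depend on $T$.

Let $Z$ solve $Z''=kZ$ with $Z(0)=0$ and $Z'(0)=1$. By hypothesis there is
$b>2+\gamma$ such that $k(t)\ge b(b-1)t^{-2}$ for large $t$. Since $Z$ and $Z'$
are positive for $t>0$, comparison with the equation $Z''=b(b-1)t^{-2}Z$ gives
$Z(t)\ge c'(1+t)^b$ for $t\ge1$, with $c'>0$. By the Rauch comparison theorem,
the radial projection from $M\setminus\{o\}$ to the unit sphere of $T_oM$ has
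differential of norm at most $1/Z(r)$. It sends $\Gamma$ to a curve joining two
antipodal points. Hence, by \eqref{eqn-F} and \eqref{eqn-far},
$$
\pi\le\int\frac{|\Gamma'|}{Z(r)}
\le C\int(1+r)^{1-b}F(\Gamma')
\le C\,T^{-\frac{b-1}{1+\gamma}}(8T+8).
$$
Since $b-1>1+\gamma$, the right side tends to $0$ as $T\to\infty$. This is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{th-3}}

We recall how the sectional curvature of a K\"ahler metric is read from its
curvature tensor. For the real plane spanned by $\xi+\bar\xi$ and
$\eta+\bar\eta$, consider the Hermitian matrix
$E^{i\bar j}=\sqrt{-1}(\xi^i\bar\eta^j-\eta^i\bar\xi^j)$. The sectional
curvature of the plane is
\begin{equation}\label{eqn-sectional}
\frac{R_{i\bar jk\bar l}E^{i\bar j}E^{k\bar l}}{|E|_g^2}
\end{equation}
multiplied by a factor which lies between two positive absolute constants.

\begin{proof}[Proof of Theorem \ref{th-3}\textup{(i)}]
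Identify the bidisc with $\{y_1>0,\ y_2>0\}$, where $y_j=\operatorname{Im}z_j$,
and take $o=(\sqrt{-1},\sqrt{-1})$. For $m\in\mathbb Z$ let
$$
\ell_m=\frac{y_1+e^my_2}{1+e^m},\qquad w_m=(1+|m|)^{-2\delta}.
$$
Also let $\ell_{-\infty}=y_1$, $\ell_{+\infty}=y_2$ and $w_{\pm\infty}=1$. All
sums below are over $m\in\mathbb Z\cup\{\pm\infty\}$. Since $\delta>\frac12$,
we have $\sum w_m<\infty$. Define
$$
\Phi=-\sum w_m\log\ell_m,\qquad \omega=\ddb\Phi .
$$
The series converges locally with all derivatives. Put
$$
\alpha_m=\frac{d\ell_m}{\ell_m}
=\theta_m\frac{dy_1}{y_1}+(1-\theta_m)\frac{dy_2}{y_2},
$$
where $\theta_m=y_1/(y_1+e^my_2)$ for finite $m$, and $0\le\theta_m\le1$ for
all $m$. The derivatives of $\Phi$ with respect to $y$ are
\begin{equation}\label{eqn-derivatives}
\Phi''=\sum w_m\alpha_m^2,\qquad
\Phi'''=-2\sum w_m\alpha_m^3,\qquad
\Phi''''=6\sum w_m\alpha_m^4 .
\end{equation}
We have $g_{i\bar j}=\frac14\Phi_{ij}$ and
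\begin{equation}\label{eqn-tube}
R_{i\bar jk\bar l}=-\tfrac1{16}(\Phi_{ijkl}-Q_{ijkl}),\qquad
Q_{ijkl}=\Phi^{pq}\Phi_{ikp}\Phi_{jlq},
\end{equation}
where $(\Phi^{pq})$ is the inverse of $(\Phi_{pq})$. By \eqref{eqn-derivatives}
and \eqref{eqn-tube}, $\omega$ is uniformly equivalent to the product of the
Poincar\'e metrics and has bounded curvature. In particular it is complete.

We claim that $Q$ is symmetric in all four indices. It is clearly symmetric in
$i,k$ and in $j,l$. Let $C_j=(\Phi'')^{-1}\p_{y_j}\Phi''$. Since $\Phi''$ is
homogeneous of degree $-2$, we have $y_1C_1+y_2C_2=-2I$. So $C_1$ and $C_2$
commute. This says that $Q$ is symmetric in $j,k$, which proves the claim.

Let $P$ be a complex symmetric $2$-tensor and let $c_m=\alpha_m^2(P)$. By the
claim, $Q(P,\bar P)$ is the squared norm, with respect to $\Phi''$, of the
covector $\Phi'''(P,\cdot)=-2\sum w_mc_m\alpha_m$. For every complex vector
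$v$,
$$
\Big|\sum w_mc_m\alpha_m(v)\Big|^2
\le\Big(\sum w_m|c_m|^2\Big)\,\Phi''(v,\bar v).
$$
Hence $Q(P,\bar P)\le4\sum w_m|c_m|^2$. Therefore
\begin{equation}\label{eqn-positive}
(\Phi''''-Q)(P,\bar P)\ge2\sum w_m|\alpha_m^2(P)|^2 .
\end{equation}

Since the tensor in \eqref{eqn-tube} is totally symmetric, only the real
symmetric part of $E$ contributes to the numerator of \eqref{eqn-sectional}.
Thus \eqref{eqn-positive} shows that the sectional curvature is nonpositive.
Taking $P$ to be the symmetric product of two vectors $v$ and $v'$, we also get
\begin{equation}\label{eqn-bisectional}
R(v,\bar v,v',\bar v')\le-\tfrac18\sum w_m|\alpha_m(v)|^2|\alpha_m(v')|^2 .
\end{equation}

At a given point, choose an integer $m$ with $|m-\log(y_1/y_2)|\le\frac12$.
Then $\frac13\le\theta_m\le\frac23$ and $|m|\le C(1+r)$. Any two of the three
covectors $\alpha_{-\infty},\alpha_m,\alpha_{+\infty}$ form a uniformly
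nondegenerate basis. So there is a constant $c>0$, independent of the point,
such that on each unit vector at least two of the three have modulus $\ge c$.
Given unit vectors $v$ and $v'$, one of the three therefore has modulus $\ge c$
on both. By \eqref{eqn-bisectional}, the bisectional curvature is at most
$-\frac18c^4w_m$, and this is at most $-B(1+r^2)^{-\delta}$ for some $B>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}\textup{(ii)}]
As in \cite{Seshadri}, let $t=|z|^2$ and $\omega=\ddb e^t$ on $\C^n$. Take $o$
to be the origin. A direct computation gives
\begin{align*}
g_{i\bar j}&=e^t(\delta_{ij}+\bar z_iz_j),\\
R_{i\bar jk\bar l}&=-e^t\Big(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}
+\frac{\bar z_iz_j\bar z_kz_l}{1+t}\Big).
\end{align*}
The metric is complete. Let $|E|_0$ be the Euclidean norm of a Hermitian matrix
$E$. Then $e^t|E|_0\le|E|_g\le e^t(1+t)|E|_0$ and
$$
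-Ce^t(1+t)|E|_0^2\le R_{i\bar jk\bar l}E^{i\bar j}E^{k\bar l}\le-e^t|E|_0^2 .
$$
By \eqref{eqn-sectional}, the sectional curvature $K$ is bounded and
$K\le-ce^{-t}(1+t)^{-2}$. The distance to the origin is a positive constant
multiple of
$$
\int_0^{|z|}e^{s^2/2}\sqrt{1+s^2}\,ds\ge e^{t/2}-1 .
$$
Hence $K\le-c\,(1+r)^{-2}\log^{-2}(2+r)$ for some $c>0$. This gives the
required bound for every $\delta>1$.
\end{proof}

\begin{rem}
Three questions remain. For factors of higher dimension, there is a gap between
the necessary condition of Lemma \ref{lem-necessary} and the sufficient
condition of Lemma \ref{lem-log}. At the critical exponents, we have not
decided the case $\delta=\frac12$ for the bisectional curvature, nor the case
$\delta=1$ for the sectional curvature when the constant is small. Finally,
Theorem \ref{th-1} raises the corresponding question for sectional curvature
$\le-1$. By passing to the universal cover, in complex dimension two this is
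Seshadri's question \cite{Seshadri} for the bidisc.
\end{rem}

\end{document}
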